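\documentclass{llncs}
\usepackage{amssymb,amsmath,mathtools}
\newcommand{\nm}{\mathtt{norm}}
\newcommand{\Res}{\mathtt{Res}}
\newcommand{\tp}{\mathtt{type}}
\newcommand{\st}[1]{\xrightarrow{#1}}
\newcommand{\St}[1]{\xRightarrow{#1}}
\newcommand{\Lr}{\Longrightarrow}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathbf{C}}

\title{The Complexity of Weak Bisimilarity on Totally Normed BPA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Branching bisimilarity on totally normed BPA can be checked in polynomial time. Weak bisimilarity on the same class has been known to be decidable since 1996, but without a complexity bound. He conjectured that it is PSPACE-complete, together with the bisimilarities lying between the two. This paper determines the complexity of these problems. Weak and $\eta$-bisimilarity are EXPTIME-complete, while delay and quasi-branching bisimilarity are NP-complete. We also prove a new decidability result: weak bisimilarity between an \emph{arbitrary} normed BPA process and a totally normed one is in NEXPTIME.

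The main algorithm does not use unique decomposition, which fails for weak bisimilarity. It refines an exponential set of equations, each conditional on a finite summary of the rest of the stack.
\end{abstract}

\section{Introduction}

Basic process algebra (BPA) describes the behaviour of context-free grammars under leftmost derivation. Baeten, Bergstra and Klop~\cite{BBK} proved that strong bisimilarity is decidable on normed BPA, and Hirshfeld, Jerrum and Moller~\cite{HJM} gave a polynomial-time algorithm.

Silent actions make the problem much harder. Branching bisimilarity on normed BPA was shown decidable by Fu~\cite{Fu} and is now known to be EXPTIME-complete~\cite{CJ,HH,YHH}. Weak bisimilarity on normed BPA is EXPTIME-hard~\cite{Mayr}, and no decision procedure has been published.

The classical restriction under which weak bisimilarity is decidable is \emph{total normedness}: no constant can disappear silently. For this class H\"uttel~\cite{Hut} decided branching bisimilarity and Hirshfeld~\cite{Hir} decided weak bisimilarity. St\v{r}\'{\i}brn\'a~\cite{Str} showed the latter to be NP-hard; to our knowledge no upper bound on its complexity has been given. He~\cite{He} then found a polynomial-time algorithm for branching bisimilarity. He also observed that delay bisimilarity is in PSPACE, and conjectured that all the bisimilarities coarser than branching are PSPACE-complete. Our first theorem gives their complexity.

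\begin{theorem}\label{thm:main}
On totally normed BPA, weak bisimilarity and $\eta$-bisimilarity are $\mathrm{EXPTIME}$-complete. Delay bisimilarity and quasi-branching bisimilarity are $\mathrm{NP}$-complete.
\end{theorem}

The conjecture therefore fails unless $\mathrm{NP}=\mathrm{EXPTIME}$. The dividing line is whether an answer to a visible step may end with silent steps.

In verification one compares an implementation with a specification, and only the latter can be expected to be well behaved. Weak bisimilarity against a normed BPA implementation is known to be decidable when the specification is finite-state~\cite{KM}. It is also decidable when the specification is a normed process without silent actions, since it then coincides with branching bisimilarity~\cite{He,Fu}. Our second theorem allows infinite-state specifications that push arbitrarily many symbols silently. It puts no restriction on the silent actions of the implementation.

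\begin{theorem}\label{thm:one}
Weak bisimilarity between a normed BPA process and a totally normed BPA process is decidable. The problem is in $\mathrm{NEXPTIME}$ and is $\mathrm{EXPTIME}$-hard.
\end{theorem}

The main work lies in the upper bounds, which are obtained in four stages.
\begin{itemize}
\item Whether $\alpha\gamma$ and $\beta\gamma$ are equivalent depends on $\gamma$. We summarize $\gamma$ by a set of right-hand sides, called its \emph{type}.
\item Every true equivalence is derived from exponentially many short equations, each conditional on a type. The algorithm starts from all candidates and removes those that fail a test.
\item Reasoning up to equivalence is in general unsound for weak bisimilarity~\cite{SM}. Our derivations use at most one equation at the head of a word, and this makes them sound.
\item For Theorem~\ref{thm:one}, each constant of the implementation is read as a map on equivalence classes of specifications. These maps have tables of exponential size.
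\end{itemize}
Eliminating candidates from a full base is the method of~\cite{HJM}. Indexing equations by a summary of the context comes from the work on branching bisimilarity~\cite{Fu,CJ,HH}, where the summary is the set of redundant constants. Describing a constant by its action on specification states goes back to~\cite{KM}. We do not rely on~\cite{Hir}.

Section~\ref{sec:pre} fixes notation and Section~\ref{sec:rep} introduces the finite representation. Section~\ref{sec:alg} describes the algorithm and Section~\ref{sec:cor} proves it correct. Sections~\ref{sec:np} and~\ref{sec:low} give the NP upper bound and the lower bounds. Section~\ref{sec:one} proves Theorem~\ref{thm:one}, and Section~\ref{sec:rem} concludes.

\section{Preliminaries}\label{sec:pre}

\subsubsection{Basic Process Algebra}
A BPA system $(\CC,\mathcal{A},\Delta)$ has finitely many constants, actions, and rules $X\st{\ell}\rho$ with $X\in\CC$ and $\rho\in\CC^*$. Processes are words over $\CC$, and such a rule induces the steps $X\gamma\st{\ell}\rho\gamma$. The action $\tau$ is silent; $a$ ranges over the other, visible, actions. We write $\Lr$ or $\St{\epsilon}$ for a possibly empty sequence of silent steps, and $\St{a}$ for $\Lr\st{a}\Lr$. We put $\hat\tau=\epsilon$ and $\hat a=a$.

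Let $n=|\CC|$, and let $r\ge1$ bound the length of right-hand sides. \emph{Exponential} means $2^{p(N)}$ for a polynomial $p$, where $N$ is the size of the input. We use the following standard fact~\cite{EHRS}: given a nondeterministic finite automaton (NFA) for a set of processes, NFAs for its sets of successors under $\Lr$ and under $\st{a}$ can be computed in polynomial time.

\subsubsection{Norm}
The norm $\nm(\alpha)$ is the least number of visible steps on a path from $\alpha$ to $\epsilon$. A system is \emph{normed} if all norms are finite. It is \emph{totally normed} if, in addition, it has no rule $X\st{\tau}\epsilon$.

The norm is additive and at most exponential on constants. A silent step never lowers it, and a visible step lowers it by at most one. A step is \emph{decreasing} if it is silent and keeps the norm, or visible and lowers the norm. In a totally normed system only $\epsilon$ has norm $0$, so there are finitely many processes of each norm.

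\subsubsection{Bisimulations and Bisimilarities}
The four equivalences of Theorem~\ref{thm:main}, for which see~\cite{GW}, can be defined together.

\begin{definition}\label{def:bis}
A symmetric relation $\mathcal{R}$ is a \emph{weak bisimulation} if $\alpha\,\mathcal{R}\,\beta$ implies the following.
\begin{enumerate}
\item If $\alpha\st{\tau}\alpha'$, then $\beta\Lr\beta'$ for some $\beta'$ with $\alpha'\,\mathcal{R}\,\beta'$.
\item If $\alpha\st{a}\alpha'$, then there is a path $\beta\Lr\beta_1\st{a}\beta_2\Lr\beta'$ with $\alpha'\,\mathcal{R}\,\beta'$.
\end{enumerate}
Two further conditions can be put on the path in item~2:
\[
\text{\rm(pre)}\quad \alpha\,\mathcal{R}\,\beta_1,\qquad\qquad \text{\rm(post)}\quad \beta'=\beta_2 .
\]
An \emph{$\eta$-bisimulation} requires {\rm(pre)}, a \emph{delay bisimulation} requires {\rm(post)}, and a \emph{quasi-branching bisimulation} requires both. Each bisimilarity is the largest bisimulation of its kind.
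\end{definition}

Weak bisimilarity is written $\approx$, and $\asymp$ stands for any one of the four. The decision problem takes a system and two processes $\alpha,\beta$, and asks whether $\alpha\asymp\beta$.

\begin{lemma}\label{lem:basic}
In a normed system the following hold.
\begin{enumerate}
\item $\asymp$ is an equivalence that preserves the norm.
\item If $\alpha\asymp\beta$, then $\gamma\alpha\asymp\gamma\beta$.
\item If $\alpha\Lr\alpha'\asymp\beta$ and $\beta\Lr\beta'\asymp\alpha$, then $\alpha\asymp\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
It is standard that $\asymp$ is an equivalence~\cite{GW}. The norm is the least number of visible steps needed to reach a process that can never again make a visible step, and this number is invariant. The pairs in item~2 form a bisimulation. In item~3, $\beta$ answers a step of $\alpha$ by first moving silently to $\beta'$, and symmetrically. \qed
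\end{proof}

Until Section~\ref{sec:one}, all systems are totally normed.

\section{Finite Representations}\label{sec:rep}

\subsection{Residuals and Decomposition}

A \emph{residual} of $\alpha$ is a process reachable from $\alpha$ by zero or more decreasing steps. Their set is $\Res(\alpha)$. It contains every suffix of $\alpha$, and residuals of residuals are residuals. Each residual of a nonempty $\alpha$ has the form $\pi\alpha''$, where $\alpha=\alpha'X\alpha''$ and $\pi\in\Res(X)$.

\begin{lemma}\label{lem:res}
Every residual of a constant has length at most $nr$.
\end{lemma}
\begin{proof}
Suppose $\nm(X)$ is the $j$-th smallest value of the norm on constants. We show by induction on $j$ that residuals of $X$ have length at most $jr$. Consider a decreasing path from $X$ that reaches a word of length at least two. The first such word is a right-hand side $\rho$, and all its constants have norm less than $\nm(X)$. Every later word is a residual of one of these constants followed by a suffix of $\rho$. Its length is at most $(j-1)r+r$. \qed
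\end{proof}

Hence $|\Res(\alpha)|$ is at most $|\alpha|+1$ times an exponential.

\begin{lemma}[Decomposition]\label{lem:dec}
Let $X\alpha\asymp Y\beta$ and $\nm(X)\ge\nm(Y)$. Then some $\pi\in\Res(X)$ satisfies $\pi\alpha\asymp\beta$ and $X\alpha\asymp Y\pi\alpha$.
\end{lemma}
\begin{proof}
Take a path from $Y\beta$ to $\beta$ with $\nm(Y)$ visible steps. The answering path from $X\alpha$ has the same number of visible steps and loses the same amount of norm. So all its steps are decreasing. If $\nm(X)>\nm(Y)$, it ends in some $\pi\alpha\asymp\beta$ with $\pi\in\Res(X)$.

If the norms are equal, it ends in some $\alpha'\asymp\beta$ with $\alpha\Lr\alpha'$. By symmetry $\beta\Lr\beta'\asymp\alpha$ for some $\beta'$. Lemma~\ref{lem:basic} gives $\alpha\asymp\beta$, and we take $\pi=\epsilon$. In both cases $X\alpha\asymp Y\beta\asymp Y\pi\alpha$. \qed
\end{proof}

The common suffix $\alpha$ cannot in general be cancelled.

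\begin{example}
Take the rules $P\st{a}\epsilon$, $Q\st{a}\epsilon$, $Q\st{a}C$, $C\st{c}\epsilon$, $Z\st{z}\epsilon$, $Z\st{\tau}D$ and $D\st{c}Z$. Then $P\not\approx Q$ but $PZ\approx QZ$. The step $QZ\st{a}CZ$ is answered by $PZ\st{a}Z\st{\tau}D$.
\end{example}

\subsection{Types and Bases}

In the example the context $Z$ can silently imitate $CZ$. This turns out to be the only way in which a context matters.

Let $\mathbf{S}$ be the set of nonempty right-hand sides if $\asymp$ is weak or $\eta$-bisimilarity. Let $\mathbf{S}=\emptyset$ in the other two cases. A \emph{type} is a subset of $\mathbf{S}$, and
\[
\tp(\gamma)=\{\rho\in\mathbf{S} : \gamma\Lr\gamma'\asymp\rho\gamma\text{ for some }\gamma'\}.
\]
In particular $\tp(\epsilon)=\emptyset$.

\begin{definition}
There are two kinds of \emph{facts}, where $T$ is a type.
\begin{itemize}
\item An \emph{equation} $T\vdash X=Y\pi$ has $\pi\in\Res(X)$ and $\nm(X)=\nm(Y\pi)$. It is \emph{true} if some $\gamma$ satisfies $\tp(\gamma)=T$ and $X\gamma\asymp Y\pi\gamma$.
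\item An \emph{offer} $T\vdash Z\triangleright\rho$ has $Z\in\CC$ and $\rho\in\mathbf{S}$. It is \emph{true} if some $\gamma$ satisfies $\tp(\gamma)=T$ and $\rho\in\tp(Z\gamma)$.
\end{itemize}
A \emph{base} is a set of facts.
\end{definition}

By Lemma~\ref{lem:res} there are exponentially many facts. A base $\BB$ propagates types from right to left:
\begin{align*}
F(\epsilon,T)&=T,\\
F(Z\alpha,T)&=\{\rho : (T'\vdash Z\triangleright\rho)\in\BB\text{ for some }T'\subseteq F(\alpha,T)\}.
\end{align*}
This function is monotone in $T$, and $F(\alpha\gamma,T)=F(\alpha,F(\gamma,T))$. The base also defines, for each $T$, a relation $\equiv_T$. It is the least symmetric relation that contains $(\epsilon,\epsilon)$ and is closed under the rule
\begin{equation}\label{eq:rule}
\frac{(T'\vdash X=Y\pi)\in\BB\qquad T'\subseteq F(\alpha,T)\qquad \pi\alpha\equiv_T\beta}{X\alpha\equiv_T Y\beta}.
\end{equation}
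The relation $\equiv_T$ preserves the norm. For an arbitrary base it need not be transitive.

\begin{lemma}\label{lem:derive}
Let $\BB$ contain all true facts, and let $T=\tp(\gamma)$. Then $\tp(\alpha\gamma)\subseteq F(\alpha,T)$ for all $\alpha$. Moreover $\alpha\gamma\asymp\beta\gamma$ implies $\alpha\equiv_T\beta$.
\end{lemma}
\begin{proof}
The first claim follows by induction on $|\alpha|$, since $\tp(\alpha\gamma)\vdash Z\triangleright\rho$ is true for every $\rho\in\tp(Z\alpha\gamma)$.

For the second we use induction on $\nm(\alpha)=\nm(\beta)$. The case of norm $0$ is trivial. Otherwise write $\alpha=X\alpha'$ and $\beta=Y\beta'$, where by symmetry $\nm(X)\ge\nm(Y)$. Lemma~\ref{lem:dec} gives $\pi\in\Res(X)$ such that $\pi\alpha'\gamma\asymp\beta'\gamma$ and the equation $\tp(\alpha'\gamma)\vdash X=Y\pi$ is true. By induction $\pi\alpha'\equiv_T\beta'$. By the first claim, rule~(\ref{eq:rule}) applies. \qed
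\end{proof}

\section{Description of the Algorithm}\label{sec:alg}

\subsection{Outline of the Algorithm}

The following tests are relative to a base $\BB$.

An offer $T\vdash Z\triangleright\rho$ \emph{passes} if $Z\Lr\delta$ for some $\delta$ with $\rho Z\equiv_T\delta$.

An equation $T\vdash X=Y\pi$ \emph{passes} if the following hold both for $(\alpha,\beta)=(X,Y\pi)$ and for $(\alpha,\beta)=(Y\pi,X)$.
\begin{enumerate}
\item For every step $\alpha\st{\tau}\alpha'$ there is a path $\beta\Lr\beta'$ with $\alpha'\equiv_T\beta'$.
\item For every step $\alpha\st{a}\alpha'$ there is a path $\beta\Lr\beta_1\st{a}\beta_2\Lr\beta'$ such that
\[
\alpha'\equiv_T\beta',\qquad\text{or}\qquad \beta'=\epsilon\text{ and }\alpha'\in T .
\]
If $\asymp$ requires (pre), we also demand $\alpha\equiv_T\beta_1$. If it requires (post), we also demand $\beta'=\beta_2$.
\end{enumerate}
A base is \emph{stable} if all its facts pass. The algorithm is shown in Fig.~\ref{fig:alg}.

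\begin{figure}[t]
\centering
\begin{tabular}{|p{11cm}|}\hline
\textbf{Deciding $\alpha\asymp\beta$:}
\begin{enumerate}
\item Let $\BB$ be the set of all facts.
\item While some fact of $\BB$ does not pass, remove it from $\BB$.
\item Accept if and only if $\alpha\equiv_\emptyset\beta$.
\end{enumerate}\\ \hline
\end{tabular}
\caption{The algorithm}\label{fig:alg}
\end{figure}

\subsection{Analysis of Time Complexity}

An answer $\beta'$ may be exponentially long, so the answers cannot be enumerated in exponential time. We search through them with an automaton.

\begin{lemma}\label{lem:nfa}
Given $\BB$, $T$, a word $\alpha$ and an NFA $\mathcal{N}$, one can decide whether $\alpha\equiv_T\beta$ for some $\beta$ accepted by $\mathcal{N}$. The time needed is an exponential in the size of the system, multiplied by a polynomial in $|\alpha|$ and $|\mathcal{N}|$.
\end{lemma}
\begin{proof}
We may assume that $\mathcal{N}$ has no $\epsilon$-transitions. Annotate its states with types. For every transition $q\st{Z}q'$ and every type $U$, add the transition $(q,F(Z,U))\st{Z}(q',U)$. The final states are the pairs $(q,T)$ with $q$ final. Then $\beta$ is accepted from $(q,U)$ exactly when it is accepted from $q$ and $F(\beta,T)=U$.

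Build a graph with nodes $(\alpha',\pi,s)$. Here $\alpha'\in\Res(\alpha)$, $\pi$ is a residual of a constant, and $s=(q,U)$ is an annotated state. The node represents the assertion that $\alpha'\equiv_T\pi\beta$ for some $\beta$ accepted from $s$. There are three kinds of edges:
\begin{itemize}
\item from $(\alpha',\epsilon,s)$ to $(\alpha',Z,s')$, if $s\st{Z}s'$;
\item from $(X\alpha',Y\pi,s)$ to $(\sigma\alpha',\pi,s)$, if $\BB$ contains $T'\vdash X=Y\sigma$ for some $T'\subseteq F(\alpha',T)$;
\item from $(X\alpha',Y\pi,s)$ to $(\alpha',\sigma\pi,s)$, if $\BB$ contains $T'\vdash Y=X\sigma$ for some $T'\subseteq F(\pi,U)$.
\end{itemize}
The targets are nodes because residuals of residuals are residuals. The first kind of edge exposes a letter of $\beta$. The other two are the two orientations of rule~(\ref{eq:rule}). So the assertion of a node holds exactly when it reaches a node $(\epsilon,\epsilon,s)$ with $s$ final. We test this for the nodes $(\alpha,\epsilon,(q,U))$ with $q$ initial. The size of the graph is bounded by Lemma~\ref{lem:res}. \qed
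\end{proof}

\begin{proposition}\label{prop:time}
The algorithm runs in exponential time.
\end{proposition}
\begin{proof}
There are exponentially many facts, hence exponentially many tests. In each test the possible answers form a regular set with an NFA of polynomial size, so Lemma~\ref{lem:nfa} applies. Under (pre) we first enumerate $\beta_1$. It has the same norm as $\beta$, and so lies in $\Res(\beta)$. \qed
\end{proof}

\section{The Correctness of the Algorithm}\label{sec:cor}

\subsection{True Facts Are Never Removed}

\begin{lemma}\label{lem:complete}
If $\BB$ contains all true facts, then every true fact passes.
\end{lemma}
\begin{proof}
Let $\gamma$ witness the truth of the fact, with $T=\tp(\gamma)$. A silent path from $\beta\gamma$ with $\beta\neq\epsilon$ never reaches the context $\gamma$.

For an offer $T\vdash Z\triangleright\rho$ we therefore have $Z\Lr\delta$ with $\delta\gamma\asymp\rho Z\gamma$. Lemma~\ref{lem:derive} gives $\rho Z\equiv_T\delta$.

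For an equation, let $(\alpha,\beta)$ be its sides in either order, so that $\alpha\gamma\asymp\beta\gamma$. A silent step of $\alpha$ is answered within $\beta$, and Lemma~\ref{lem:derive} applies. A step $\alpha\st{a}\alpha'$ has an answer
\[
\beta\gamma\Lr\beta_1\gamma\st{a}\beta_2\gamma\Lr\xi\asymp\alpha'\gamma .
\]
Under (pre), Lemma~\ref{lem:derive} gives $\alpha\equiv_T\beta_1$. If $\beta_2\ne\epsilon$, or if (post) is required, then $\xi=\beta'\gamma$ for a suitable $\beta'$. Again $\alpha'\equiv_T\beta'$.

In the remaining case $\beta_2=\epsilon$ and (post) is not required. Then
\[
\nm(\alpha)=\nm(\beta)\le\nm(\beta_1)=1 .
\]
So $\alpha$ is a single constant and $\alpha'$ is a right-hand side. Either $\alpha'=\epsilon$, or $\gamma\Lr\xi\asymp\alpha'\gamma$ shows that $\alpha'\in T$. In both cases the path ending in $\beta'=\epsilon$ passes the test. \qed
\end{proof}

\subsection{Stable Bases Are Sound}

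\begin{lemma}\label{lem:sound}
Let $\BB$ be stable and let $T\subseteq F(\gamma,\emptyset)$. Then $T\subseteq\tp(\gamma)$. Moreover $\alpha\equiv_T\beta$ implies $\alpha\gamma\asymp\beta\gamma$.
\end{lemma}
\begin{proof}
Let $\mathcal{H}$ consist of the pairs $(X\gamma,Y\pi\gamma)$ such that $\BB$ contains $T\vdash X=Y\pi$ for some $T\subseteq F(\gamma,\emptyset)$. Let $\cong$ be the least equivalence that contains $\mathcal{H}$ and is closed under adding a common prefix. Define
\begin{align*}
{\doteq}&=\{(X\alpha,X\beta):\alpha\cong\beta\}\cup\{(\epsilon,\epsilon)\},\\
\mathcal{S}&={\doteq}\circ(\mathcal{H}\cup\mathcal{H}^{-1}\cup\mathrm{Id})\circ{\doteq},
\end{align*}
where relations are composed from left to right. Then $\doteq$ is an equivalence, and $\mathcal{S}$ is reflexive, symmetric and contained in $\cong$. The transitive closure of $\mathcal{S}$ contains $\mathcal{H}$. It is closed under prefixing because it contains $\doteq$. Hence it equals $\cong$.

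\emph{Step 1. If $T\subseteq F(\gamma,\emptyset)$ and $\alpha\equiv_T\beta$, then $\alpha\gamma\;\mathcal{S}\;\beta\gamma$.}
We use induction on the derivation. In rule~(\ref{eq:rule}) we have $T'\subseteq F(\alpha,T)\subseteq F(\alpha\gamma,\emptyset)$. By induction $\pi\alpha\gamma\cong\beta\gamma$. Hence $X\alpha\gamma\;\mathcal{H}\;Y\pi\alpha\gamma\doteq Y\beta\gamma$.

\emph{Step 2. If $\rho\in F(\gamma,\emptyset)$, then $\gamma\Lr\gamma'\cong\rho\gamma$ for some $\gamma'$.}
Here $\gamma=Z\kappa$, and $\BB$ contains $T\vdash Z\triangleright\rho$ with $T\subseteq F(\kappa,\emptyset)$. This offer passes, so $Z\Lr\delta$ with $\rho Z\equiv_T\delta$. By Step~1 we can take $\gamma'=\delta\kappa$.

\emph{Step 3. If $\alpha\;\mathcal{S}\;\beta$ and $\alpha\st{\tau}\alpha'$, then $\beta\Lr\beta'$ with $\alpha'\;\mathcal{S}\;\beta'$.}
Two processes related by $\doteq$ copy each other's silent steps one by one. They stay related by $\doteq$, because silent rules have nonempty right-hand sides. For a pair in $\mathcal{H}\cup\mathcal{H}^{-1}$, the test and Step~1 give an answer that ends in $\mathcal{S}$. Finally ${\doteq}\circ\mathcal{S}\circ{\doteq}=\mathcal{S}$. By iteration, $\cong$ also satisfies item~1 of Definition~\ref{def:bis}.

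\emph{Step 4. Visible steps.}
Say that a relation $\mathcal{P}\subseteq{\cong}$ \emph{answers} if its pairs satisfy item~2 of Definition~\ref{def:bis} with $\mathcal{R}={\cong}$, including whichever of (pre) and (post) are required. The relation $\doteq$ answers by copying the step. The relation $\mathcal{H}\cup\mathcal{H}^{-1}$ answers by the test and Step~1. When the test uses the clause $\alpha'\in T$, Step~2 supplies the final silent steps; this does not happen under (post), where $\mathbf{S}=\emptyset$. As $\doteq$ copies a single step, ${\doteq}\circ(\mathcal{H}\cup\mathcal{H}^{-1}\cup\mathrm{Id})$ answers too.

Now suppose that $\mathcal{P}$ answers and that $\mathcal{Q}\in\{{\doteq},\mathcal{S}\}$ answers. We claim that $\mathcal{P}\circ\mathcal{Q}$ answers. Let $\alpha\;\mathcal{P}\;\beta\;\mathcal{Q}\;\xi$, and let $\beta\Lr\beta_1\st{a}\beta_2\Lr\beta'$ answer $\alpha\st{a}\alpha'$. By Step~3 there is a path $\xi\Lr\xi_0$ with $\beta_1\;\mathcal{Q}\;\xi_0$. Since $\mathcal{Q}$ answers, there is a path $\xi_0\Lr\xi_1\st{a}\xi_2\Lr\xi_3$ with $\beta_2\cong\xi_3$. By Step~3 again, $\xi_3\Lr\xi'$ with $\xi'\cong\beta'\cong\alpha'$. Under (pre) we have $\alpha\cong\beta_1\cong\xi_1$. Under (post) we can take $\xi'=\xi_3=\xi_2$. This proves the claim.

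Taking $\mathcal{Q}={\doteq}$ shows that $\mathcal{S}$ answers. Taking $\mathcal{Q}=\mathcal{S}$ repeatedly shows that $\cong$ answers. Thus $\cong$ is a bisimulation of the required kind, and the lemma follows from Steps~1 and~2. \qed
\end{proof}

\begin{theorem}\label{thm:char}
For the final base of the algorithm and all $\alpha,\beta,\gamma$, we have $F(\gamma,\emptyset)=\tp(\gamma)$ and
\[
\alpha\gamma\asymp\beta\gamma\quad\text{if and only if}\quad\alpha\equiv_{\tp(\gamma)}\beta .
\]
In particular, all four bisimilarities are in $\mathrm{EXPTIME}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:complete} the final base contains all true facts, and it is stable. Apply Lemmas~\ref{lem:derive} and~\ref{lem:sound}. The last claim is the case $\gamma=\epsilon$ together with Proposition~\ref{prop:time}. \qed
\end{proof}

\section{Delay and Quasi-Branching Bisimilarity}\label{sec:np}

In this section $\asymp$ requires (post). The only type is then $\emptyset$, and we omit it. By Theorem~\ref{thm:char}, $\alpha\gamma\asymp\beta\gamma$ holds exactly when $\alpha\asymp\beta$. So $\asymp$ is a congruence with right cancellation. Unique decomposition follows in the usual way; for delay bisimilarity it was noted in~\cite{He}.

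A \emph{straight-line program} (SLP) is a context-free grammar that generates exactly one word. Equality and the prefix relation for words given by SLPs are decidable in polynomial time; see~\cite{Loh}. We also use a theorem of Je\.z~\cite{Jez}. Given an NFA whose transitions are labelled by SLPs, and an input word given by an SLP, deciding acceptance is in NP.

\begin{lemma}\label{lem:hom}
There is a nonerasing morphism $h:\CC^*\to\CC^*$, whose values on constants have SLPs of polynomial size, such that $\alpha\asymp h(\alpha)$ for all $\alpha$, and $\alpha\asymp\beta$ exactly when $h(\alpha)=h(\beta)$.
\end{lemma}
\begin{proof}
Order the constants by nondecreasing norm. If $X\asymp Y\pi$ for some earlier $Y$ and some $\pi\in\Res(X)$, fix such a pair and put $h(X)=h(Y\pi)$. The constants of $\pi$ have smaller norm than $X$, so this is well defined. Otherwise call $X$ prime and put $h(X)=X$. Then $\alpha\asymp h(\alpha)$, and Lemma~\ref{lem:res} bounds the size of the SLPs.

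Let $X\alpha\asymp Y\beta$ be words of primes, with $X$ not earlier than $Y$. Lemma~\ref{lem:dec} and cancellation give $X\asymp Y\pi$ and $\pi\alpha\asymp\beta$. As $X$ is prime, $X=Y$ and $\pi=\epsilon$. By induction, equivalent words of primes are equal. \qed
\end{proof}

\begin{theorem}\label{thm:np}
Delay and quasi-branching bisimilarity are in $\mathrm{NP}$.
\end{theorem}
\begin{proof}
Guess a nonerasing morphism $h$, given by SLPs of polynomial size. Guess also a set $\BB$ of norm-preserving equations $X=Y\pi$ with $|\pi|\le nr$, at most one for each pair $(X,Y)$. We need not check that $\pi\in\Res(X)$, since Lemma~\ref{lem:sound} does not use this. Verify the following.
\begin{enumerate}
\item Whenever $h(Y)$ is a prefix of $h(X)$, $\BB$ contains an equation $X=Y\pi$ with $h(X)=h(Y\pi)$.
\item Every equation of $\BB$ passes its test when $\xi\equiv\zeta$ is replaced by $h(\xi)=h(\zeta)$.
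\item The two input processes have the same image under $h$.
\end{enumerate}
Items~1 and~3 take polynomial time. Item~2 concerns polynomially many steps $\alpha\st{\ell}\alpha'$. Under (pre) we guess $\beta_1$, which is a residual and so has polynomial length. It remains to ask whether $h(\alpha')$ lies in the image under $h$ of the regular set of answers. This is in NP by Je\.z's theorem.

Suppose the verification succeeds. We claim that $h(\xi)=h(\zeta)$ implies $\xi\equiv\zeta$, by induction on $|h(\xi)|$. Let $h(X\xi')=h(Y\zeta')$, say with $h(Y)$ a prefix of $h(X)$. The equation from item~1 satisfies $h(\pi\xi')=h(\zeta')$, and rule~(\ref{eq:rule}) applies. So $\BB$ is stable, and the inputs are bisimilar by Lemma~\ref{lem:sound}.

Conversely, suppose the inputs are bisimilar, and take $h$ from Lemma~\ref{lem:hom}. If $h(Y)$ is a prefix of $h(X)$, then $X\asymp Y\xi$ for some $\xi$. Lemma~\ref{lem:dec} gives $\pi\in\Res(X)$ with $X\asymp Y\pi$. Put these equations into $\BB$. All three items then hold. \qed
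\end{proof}

\section{Lower Bounds}\label{sec:low}

The first bound is due to St\v{r}\'{\i}brn\'a~\cite{Str} for weak bisimilarity, and He~\cite{He} observed that it extends. We include the short argument.

\begin{proposition}\label{prop:nphard}
Every relation between quasi-branching and weak bisimilarity is $\mathrm{NP}$-hard on totally normed BPA.
\end{proposition}
\begin{proof}
It is NP-complete to decide whether $t$ is a nonnegative integer combination of $m_1,\dots,m_k$, where all numbers are positive and given in binary~\cite{PS}. The rules $A_0\st{a}\epsilon$ and $A_{j+1}\st{a}A_0\cdots A_j$ give $\nm(A_j)=2^j$. Let $U_m$ be the word over the $A_j$ given by the binary expansion of $m$. Words over the $A_j$ of equal norm are strongly bisimilar.

Give both $P$ and $Q$ a $b$-rule to $\epsilon$ and silent rules to each $PU_{m_i}$. Add the rule $Q\st{\tau}PU_t$. If the instance is solvable, $P$ answers this extra step by silently generating a solution. Then $P$ and $Q$ are quasi-branching bisimilar. Otherwise $P$ cannot silently reach norm $t+1$, so $P\not\approx Q$. \qed
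\end{proof}

For the second bound we keep the configuration of an alternating machine on the stack, as Mayr~\cite{Mayr} does. Without silent popping, the stack has to be read through its type.

\begin{proposition}\label{prop:exphard}
Every relation between $\eta$-bisimilarity and weak bisimilarity is $\mathrm{EXPTIME}$-hard on totally normed BPA.
\end{proposition}
\begin{proof}
We reduce from non-acceptance for an alternating Turing machine that works in the space of its input~\cite{CKS}. We may assume that every non-accepting configuration has a successor.

\emph{Registers.} A register is a pair $i=(c,s)$ of a tape cell and a tape symbol. The \emph{write symbol} $Z_{c,s}$ \emph{sets} $(c,s)$, \emph{clears} $(c,s')$ for $s'\ne s$, and \emph{keeps} all other registers. A register \emph{holds} in a word $\gamma$ of write symbols if the leftmost symbol that does not keep it exists and sets it. For every write symbol $Z$ and register $i$, take the rules
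\[
Z\st{z}\epsilon,\qquad C_i\st{c_i}\epsilon,\qquad P\st{p}\epsilon,\qquad Q_i\st{p}\epsilon,\qquad Q_i\st{p}C_i .
\]
If $Z$ sets $i$, add $Z\st{\tau}D_{Z,i}$ and $D_{Z,i}\st{c_i}Z$. If $Z$ keeps $i$, add $Z\st{\tau}D_{Z,i}$ and $D_{Z,i}\st{c_i}Z_i$. Here $Z_i$ has all the rules of $Z$, and also $Z_i\st{z}C_i$. We prove two statements by induction on $\gamma$.
\begin{enumerate}
\item[(a)] If $i$ holds in $\gamma$, then $\gamma\Lr\gamma'$ for some $\gamma'$ that is $\eta$-bisimilar to $C_i\gamma$.
\item[(b)] If $\gamma\Lr\gamma'\approx C_i\gamma$, then $i$ holds in $\gamma$.
\end{enumerate}
Both are vacuous for $\gamma=\epsilon$. Let $\gamma=Z\kappa$. By its norm and its first action, the only possible $\gamma'$ is $D_{Z,i}\kappa$. If $Z$ clears $i$, there is no such process. If $Z$ sets $i$, it has the same single step as $C_i\gamma$.

If $Z$ keeps $i$, the two processes make a $c_i$-step to $Z_i\kappa$ and $Z\kappa$ respectively. Further silent steps would increase the norm, so the two processes are equivalent exactly when $Z_i\kappa$ and $Z\kappa$ are. These have the same steps, apart from $Z_i\kappa\st{z}C_i\kappa$. That step can only be answered by a path $Z\kappa\st{z}\kappa\Lr\kappa'$. Both statements now follow by induction.

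Consequently $Q_i\gamma$ and $P\gamma$ are $\eta$-bisimilar if $i$ holds in $\gamma$. Otherwise they are not weakly bisimilar.

\emph{The game.} Attacker and Defender play on a finite graph, and some edges push a write symbol onto $\gamma$. Initially $\gamma$ describes the input.
\begin{itemize}
\item At node $(q,c)$, for state $q$ and head position $c$, Defender announces a tape symbol $s$.
\item Attacker either moves to the \emph{test} of register $(c,s)$ or continues.
\item If she continues and $q$ is accepting, the play reaches a \emph{losing} node.
\item Otherwise a transition for $(q,s)$ is chosen, by Attacker if $q$ is existential and by Defender if $q$ is universal. Its write symbol is pushed, and the play moves to the next node $(q',c')$.
\end{itemize}
Defender wins infinite plays, and plays that end at a test whose register holds. A false announcement loses, so Defender wins exactly when the machine does not accept.

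Each node $v$ gets two constants $L_v$ and $R_v$. For a test of $i$ they are $Q_i$ and $P$. For a losing node they reach $\epsilon$ by two different fresh actions. Now let $v$ have edges $e_1,\dots,e_k$, where $e_j$ leads to $v_j$ and pushes $w_j$ (possibly $\epsilon$). If $v$ belongs to Attacker, take the rules $L_v\st{e_j}L_{v_j}w_j$ and $R_v\st{e_j}R_{v_j}w_j$. If $v$ belongs to Defender, use Defender's forcing~\cite{JS}. For all $j$ and all $l\ne j$, take
\begin{gather*}
L_v\st{d}O_v,\qquad L_v\st{d}O_{v,j},\qquad R_v\st{d}O_{v,j},\\
O_v\st{e_j}L_{v_j}w_j,\qquad O_{v,j}\st{e_j}R_{v_j}w_j,\qquad O_{v,j}\st{e_l}L_{v_l}w_l .
\end{gather*}
Finally give every constant introduced for an Attacker or Defender node a $g$-rule to $\epsilon$. The system is totally normed, and no constant $L_v$, $R_v$, $O_v$ or $O_{v,j}$ has a silent rule.

Take the pairs $(L_v\gamma,R_v\gamma)$ for the positions won by Defender, and the pairs $(O_v\gamma,O_{v,j}\gamma)$ for his winning choices. Together with their converses and $\eta$-bisimilarity they form an $\eta$-bisimulation.

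If Attacker wins from $(v,\gamma)$, then $L_v\gamma\not\approx R_v\gamma$, by induction on the number of moves she needs. At her own node she plays the winning edge. At a Defender node she plays $L_v\gamma\st{d}O_v\gamma$, and after the answer $O_{v,j}\gamma$ she plays $e_j$. \qed
\end{proof}

Theorems~\ref{thm:char} and~\ref{thm:np} and Propositions~\ref{prop:nphard} and~\ref{prop:exphard} prove Theorem~\ref{thm:main}.

\section{One Totally Normed Side}\label{sec:one}

Now let the system be normed. Let $\CC_0\subseteq\CC$ be a set of constants whose rules form a totally normed subsystem. Words over $\CC_0$ are called \emph{specifications} and are denoted by $\beta,\delta,\kappa,\sigma,\omega$. We want to decide $\alpha\approx\beta$ for $\alpha\in\CC^*$.

Add to $\CC_0$ a constant $\#$ with a single rule to $\epsilon$, labelled by a fresh action. Then $\alpha\approx\beta$ holds exactly when $\alpha\#\#\approx\beta\#\#$. Indeed, answers to old actions cannot involve $\#$, and a process equivalent to $\epsilon$ can reach $\epsilon$ silently.

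Run the algorithm on the subsystem $\CC_0$ for weak bisimilarity. Below, $F$ and $\equiv_T$ refer to its final base, and $T$ ranges over the types of specifications. These types can be computed from $F$. By Theorem~\ref{thm:char}, each $\equiv_T$ is an equivalence and $\equiv_\emptyset$ is $\approx$.

\subsection{Tables}

An \emph{entry} is a tuple $(T,X,\delta,\sigma)$ with $X\in\CC$ and
\[
|\delta|\le nr+2,\qquad\nm(\delta)\ge2,\qquad\nm(\sigma)=\nm(X\delta).
\]
It is \emph{true} if $X\delta\kappa\approx\sigma\kappa$ for some $\kappa$ of type $T$. The condition $\nm(\delta)\ge2$ ensures that a path with at most one visible step from $X\delta\kappa$ or $\sigma\kappa$ does not reach $\kappa$.

A \emph{table} is a set of entries. It defines relations $\mapsto^T_\rho$ on specifications, for $\rho\in\CC^*$. The relation $\mapsto^T_\epsilon$ is $\equiv_T$. We put $\omega\mapsto^T_{X\rho}\omega'$ if there are a word $\kappa$ and an entry $(F(\kappa,T),X,\delta,\sigma)$ of the table such that
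\[
\omega\mapsto^T_\rho\delta\kappa\qquad\text{and}\qquad\sigma\kappa\equiv_T\omega' .
\]
These relations respect $\equiv_T$. The relation for $\rho\rho'$ is the relation for $\rho'$ followed by the relation for $\rho$. By Theorem~\ref{thm:char}, $\omega\mapsto^{\tp(\kappa)}_\rho\omega'$ implies $\omega\kappa\mapsto^\emptyset_\rho\omega'\kappa$.

A table is \emph{consistent} if each of its entries $(T,X,\delta,\sigma)$ satisfies two conditions.
\begin{enumerate}
\item[(C1)] For every rule $X\st{\ell}\rho$ there is a path $\sigma\St{\hat\ell}\sigma'$ with $\delta\mapsto^T_\rho\sigma'$.
\item[(C2)] For every path $\sigma\Lr\sigma_1\st{\ell}\sigma_2$ with $\nm(\sigma_1)=\nm(\sigma)$, one of the following holds:
\begin{enumerate}
\item[(a)] $X\St{\hat\ell}\rho$ and $\delta\mapsto^T_\rho\sigma_2$ for some $\rho$;
\item[(b)] $X\St{u}\epsilon$ and $\delta\St{v}\delta'\equiv_T\sigma_2$ for some $\delta'$ and some $u,v$ with $uv=\hat\ell$.
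\end{enumerate}
\end{enumerate}

\subsection{Correctness}

\begin{lemma}\label{lem:tabsound}
If the table is consistent and $\omega\mapsto^\emptyset_\rho\sigma$, then $\rho\omega\approx\sigma$.
\end{lemma}
\begin{proof}
We work with $\approx$-classes $c,d,e$ of specifications. Weak moves between classes are well defined. By Lemma~\ref{lem:basic}, $\Lr$ is a partial order on classes. It does not lower the norm, so every interval $\{e:c\Lr e\Lr c'\}$ is finite. Write $\mapsto_\rho$ for $\mapsto^\emptyset_\rho$ on classes. Write $\alpha\propto c$ if $\alpha=\rho\omega$ and $[\omega]\mapsto_\rho c$. We show that $\propto$ induces a weak bisimulation.

Applying (C1) to each step in turn gives
\begin{equation}\label{eq:left}
d\mapsto_\rho c\ \text{ and }\ \rho\St{u}\rho'\quad\text{imply}\quad c\St{u}c'\ \text{ and }\ d\mapsto_{\rho'}c'\ \text{ for some }c'.
\end{equation}
This answers the steps of $\alpha$ when $\rho\ne\epsilon$. When $\rho=\epsilon$, the process $\alpha$ belongs to $c$, and both directions are trivial.

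For the moves of $c$, let $\rho=X\rho'$ and put $\alpha_0=\rho'\omega$. There are a word $\kappa$ and an entry $(\tp(\kappa),X,\delta,\sigma)$ such that $c=[\sigma\kappa]$ and $\alpha_0\propto d=[\delta\kappa]$. By~(\ref{eq:left}),
\begin{equation}\label{eq:erase}
X\Lr\epsilon\quad\text{implies}\quad c\Lr d .
\end{equation}

\emph{Silent moves.} We show that $c\Lr c'$ implies $\alpha\Lr\alpha'\propto c'$ for some $\alpha'$. The induction is first on the size of the interval from $c$ to $c'$, and then on $|\rho|$. The case $c=c'$ is trivial. Otherwise take a silent path from $\sigma\kappa$ into $c'$. Let $\sigma_1\kappa\st{\tau}\sigma_2\kappa$ be its first step that leaves $c$, and let $e=[\sigma_2\kappa]$. Since $\nm(\sigma_1)=\nm(\sigma)$, condition (C2) applies.
\begin{itemize}
\item In case~(a), $\alpha\Lr\alpha_1\propto e$ for some $\alpha_1$. The interval from $e$ to $c'$ is smaller, so induction applies.
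\item In case~(b), $\alpha\Lr\alpha_0\propto d$, and $c\Lr d\Lr e\Lr c'$ by~(\ref{eq:erase}). The interval from $d$ to $c'$ is no larger and $\rho'$ is shorter, so induction applies.
\end{itemize}

\emph{Visible moves.} Let $c\St{a}c'$. The classes $c_1$ with $c\Lr c_1\St{a}c'$ have norm at most $\nm(c')+1$, so there are finitely many. Choose one from which no other is silently reachable. By the silent case, $\alpha$ can move silently to a process related to it. So we may assume that $c$ itself is the chosen class.

We now use induction on $|\rho|$. Take a path $\sigma\kappa\Lr\sigma_1\kappa\st{a}\sigma_2\kappa$ such that $e=[\sigma_2\kappa]$ satisfies $e\Lr c'$. By the choice of $c$ we have $\sigma_1\kappa\in c$, so (C2) applies.
\begin{itemize}
\item In case~(a), $\alpha\St{a}\alpha_1\propto e$ for some $\alpha_1$. The silent case finishes the answer.
\item In case~(b) with $u=a$, we have $\alpha\St{a}\alpha_0\propto d$ and $d\Lr c'$. Again the silent case finishes the answer.
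\item In case~(b) with $v=a$, we have $\alpha\Lr\alpha_0\propto d$ and $c\Lr d\St{a}c'$. Hence $d=c$ by the choice of $c$, and induction applies to $\alpha_0$. \qed
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:eval}
Take the table of all true entries. Let $\rho\omega\kappa\approx\sigma'\kappa$, where $\nm(\omega)\ge2$ and $\tp(\kappa)=T$. Then $\omega\mapsto^T_\rho\sigma'$. All intermediate words of this evaluation can be chosen in $\Res(\sigma')$.
\end{lemma}
\begin{proof}
For $\rho=\epsilon$ this is Theorem~\ref{thm:char}. Let $\rho=X\rho'$, and erase $X$ along a path with $\nm(X)$ visible steps. The answer from $\sigma'\kappa$ is decreasing. It ends in some $\omega'\kappa\approx\rho'\omega\kappa$ with $\omega'\in\Res(\sigma')$ and $\nm(\omega')\ge2$. By induction $\omega\mapsto^T_{\rho'}\omega'$.

Write $\sigma'=\sigma_1Y\sigma_2$ and $\omega'=\pi\sigma_2$ with $\pi\in\Res(Y)$. Split $\sigma_2=\sigma_3\kappa'$ so that $|\sigma_3|\le2$ and $\delta=\pi\sigma_3$ has norm at least $2$. Put $\sigma=\sigma_1Y\sigma_3$. Then $\omega'=\delta\kappa'$ and $\sigma'=\sigma\kappa'$. Moreover
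\[
X\delta\kappa'\kappa\approx X\rho'\omega\kappa\approx\sigma\kappa'\kappa .
\]
So $(F(\kappa',T),X,\delta,\sigma)$ is a true entry, and $\omega\mapsto^T_\rho\sigma'$. \qed
\end{proof}

\begin{lemma}\label{lem:tabtrue}
The table of all true entries is consistent. Keeping only one $\sigma$ for each triple $(T,X,\delta)$ does not change the relations $\mapsto^T_\rho$.
\end{lemma}
\begin{proof}
Let $X\delta\kappa\approx\sigma\kappa$ with $\tp(\kappa)=T$. The moves in (C1) and (C2) have weak answers, and these do not reach $\kappa$. For (C1), apply Lemma~\ref{lem:eval} to the resulting pair. For (C2), suppose first that the answer from $X\delta\kappa$ makes no step of $\delta$. Then Lemma~\ref{lem:eval} gives case~(a). Otherwise $X$ is erased first, and Theorem~\ref{thm:char} gives case~(b).

By Lemma~\ref{lem:tabsound}, a true entry therefore satisfies $X\delta\kappa\approx\sigma\kappa$ for \emph{every} $\kappa$ of type $T$. So two true entries with the same $(T,X,\delta)$ have $\equiv_T$-equivalent last components. Either can replace the other. \qed
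\end{proof}

\begin{proof}[of Theorem~\ref{thm:one}]
Hardness follows from Proposition~\ref{prop:exphard}. By Lemmas~\ref{lem:tabsound}--\ref{lem:tabtrue}, $\alpha\approx\beta$ holds exactly when some consistent table, with at most one entry per triple $(T,X,\delta)$, satisfies $\#\#\mapsto^\emptyset_\alpha\beta\#\#$. Such a table has exponential size. We guess it, together with witnesses for this evaluation and for (C1) and (C2).

There are exponentially many instances of these conditions, because $\sigma_1\in\Res(\sigma)$. Every specification in a witness has at most exponential norm, and hence at most exponential length.

It remains to bound the word $\rho$ in (C2)(a). It ranges over a regular set with an NFA of polynomial size. For the table of Lemma~\ref{lem:tabtrue}, the intermediate words of its evaluation can be chosen in $\Res(\sigma_2)$. If two positions of $\rho$ have the same NFA state and the same intermediate word, the part between them can be cut out. So $\rho$ can be taken of exponential length.

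The guessed witnesses are checked in exponential time, using Lemma~\ref{lem:nfa} for $\equiv_T$. \qed
\end{proof}

\section{Remark}\label{sec:rem}

\subsection{Bisimilarities on Totally Normed BPA}
Together with~\cite{He}, Theorem~\ref{thm:main} gives three levels of complexity, each caused by one feature of the definition. Branching bisimilarity is in P. Letting a silent step be answered by an arbitrary silent path brings in compressed membership, and the problem becomes NP-complete. Letting an answer to a visible step end silently gives it access to the context, and the problem becomes EXPTIME-complete. Since $\mathrm{P}\ne\mathrm{EXPTIME}$, weak bisimilarity is unconditionally harder than branching bisimilarity on this class.

\subsection{What Is Not Settled Here}
Theorem~\ref{thm:one} leaves a gap between EXPTIME and NEXPTIME, and it does not cover unnormed implementations. Our methods also do not decide weak bisimilarity between two arbitrary normed processes. They depend on one side having only finitely many classes of each norm.

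\begin{thebibliography}{99}
\bibitem{BBK} J.C.M. Baeten, J.A. Bergstra, J.W. Klop. Decidability of bisimulation equivalence for processes generating context-free languages. J. ACM 40(3), 1993.
\bibitem{CKS} A.K. Chandra, D.C. Kozen, L.J. Stockmeyer. Alternation. J. ACM 28(1), 1981.
\bibitem{CJ} W. Czerwi\'nski, P. Jan\v{c}ar. Branching bisimilarity of normed BPA processes is in NEXPTIME. LICS 2015. arXiv:1407.0645.
\bibitem{EHRS} J. Esparza, D. Hansel, P. Rossmanith, S. Schwoon. Efficient algorithms for model checking pushdown systems. CAV 2000.
\bibitem{Fu} Y. Fu. Checking equality and regularity for normed BPA with silent moves. ICALP 2013.
\bibitem{GW} R.J. van Glabbeek, W.P. Weijland. Branching time and abstraction in bisimulation semantics. J. ACM 43(3), 1996.
\bibitem{He} C. He. A polynomial time algorithm for deciding branching bisimilarity on totally normed BPA. arXiv:1411.4157, 2014.
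\bibitem{HH} C. He, M. Huang. Branching bisimilarity on normed BPA is EXPTIME-complete. LICS 2015. arXiv:1501.04748.
\bibitem{Hir} Y. Hirshfeld. Bisimulation trees and the decidability of weak bisimulations. Electron. Notes Theor. Comput. Sci. 5, 1996.
\bibitem{HJM} Y. Hirshfeld, M. Jerrum, F. Moller. A polynomial algorithm for deciding bisimilarity of normed context-free processes. Theor. Comput. Sci. 158, 1996.
\bibitem{Hut} H. H\"uttel. Silence is golden: branching bisimilarity is decidable for context-free processes. CAV 1991.
\bibitem{JS} P. Jan\v{c}ar, J. Srba. Undecidability of bisimilarity by Defender's forcing. J. ACM 55(1), 2008.
\bibitem{Jez} A. Je\.z. The complexity of compressed membership problems for finite automata. Theory Comput. Syst. 55(4), 2014.
\bibitem{KM} A. Ku\v{c}era, R. Mayr. Weak bisimilarity between finite-state systems and BPA or normed BPP is decidable in polynomial time. Theor. Comput. Sci. 270, 2002.
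\bibitem{Loh} M. Lohrey. Algorithmics on SLP-compressed strings: a survey. Groups Complexity Cryptology 4(2), 2012.
\bibitem{Mayr} R. Mayr. Weak bisimilarity and regularity of context-free processes is EXPTIME-hard. Theor. Comput. Sci., 2005.
\bibitem{PS} C.H. Papadimitriou, K. Steiglitz. Combinatorial Optimization: Algorithms and Complexity. Prentice-Hall, 1982.
\bibitem{SM} D. Sangiorgi, R. Milner. The problem of ``weak bisimulation up to''. CONCUR 1992.
\bibitem{Str} J. St\v{r}\'{\i}brn\'a. Hardness results for weak bisimilarity of simple process algebras. Electron. Notes Theor. Comput. Sci. 18, 1998.
\bibitem{YHH} Q. Yin, M. Huang, C. He. Two lower bounds for BPA. arXiv:1702.05578, 2017.
\end{thebibliography}

\end{document}
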